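\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}[theorem]{Problem}

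\begin{document}
\title{Skew-morphisms of soluble groups\\ and $p$-adic M\"obius groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A skew product group of a finite group $A$ is a finite group $G=AC$ in
which $C$ is cyclic, core-free, and meets $A$ trivially. Such groups encode
the skew-morphisms of $A$. If $A$ is abelian, then $G$ is metabelian by
It\^o's theorem. In this paper we determine what replaces this fact when
$A$ is an arbitrary soluble group. The derived length of $G$ is unbounded
already for metacyclic $A$, but $\PGL_2$ is essentially the only reason.
We prove that if $A$ has derived length $d$, then $G$ has a normal subgroup
of derived length bounded in terms of $d$, modulo which it is a subdirect
product of finite quotients of compact open subgroups of the groups
$\PGL_2(\Q_p)$ and of almost simple groups with socle $\PSL_2(q)$ or
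$\PSL_3(3)$. We deduce this from a structure theorem for all finite
products of a soluble group and a group of bounded rank. As a consequence,
we bound the derived length of soluble skew product groups optimally up to
an additive constant. Finally, we show that, as $A$ ranges over a soluble
variety, this length is bounded precisely when the variety does not contain
all metabelian groups.
\end{abstract}

\section{Introduction}
A \textit{regular dessin} can be described by a triple $(G;a,b)$, where $G$
is a finite group generated by $a$ and $b$. Its edges are the elements of
$G$, and its black and white vertices are the cosets of $\langle a\rangle$
and $\langle b\rangle$. A subgroup $A$ of the automorphism group $G$ is
transitive on the black vertices exactly when $G=A\langle a\rangle$.
Factorisations with a cyclic factor arise in the same way from regular
Cayley maps, for whose study Jajcay and \v{S}ir\'a\v{n}~\cite{JS}
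introduced skew-morphisms. A \textit{skew-morphism} of $A$ is a permutation
$\varphi$ of $A$ with $\varphi(1)=1$ and
$\varphi(xy)=\varphi(x)\varphi^{\pi(x)}(y)$ for suitable integers $\pi(x)$.
Together with the left translations it generates the \textit{skew product
group} $A\langle\varphi\rangle$.

Feng, Hu, Nedela, \v{S}koviera, and Wang~\cite{FHNSW} showed that regular
dessins on complete bipartite graphs correspond to reciprocal pairs of
skew-morphisms of cyclic groups. Here both factors of $G$ are cyclic, so
$G$ is metabelian by It\^o's theorem~\cite{Ito}. That theorem also
underlies the study of skew product groups of abelian
groups~\cite{CI,CJT,He}. For non-abelian $A$ the work has concentrated on
particular families, such as dihedral groups~\cite{HKK} and monolithic
groups~\cite{BCV}. McCann~\cite{McC1,McC2} has studied products of a cyclic
and a non-abelian $p$-group, and has bounded their derived length under
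restrictions on the class and the exponent. Some restriction on the factors
is unavoidable. Kegel's conjectured extension of It\^o's theorem was
disproved by Cossey and Stonehewer~\cite{CS}, and a recent
preprint~\cite{Nil} constructs products of an abelian group and a group of
class two with arbitrarily large derived length.

The main purpose of this paper is to describe the products $G=AC$ in which
$C$ is cyclic and $A$ is \textit{any} finite soluble group. Our guide is
Lie's theorem that a finite-dimensional transitive Lie algebra of vector
fields on the line is contained in $\mathfrak{sl}_2$ (see \cite{Tits} for
an algebraic form). A set with a transitive cyclic group is a finite
substitute for a line. There are two evident finite substitutes for the
projective group: the groups $\PGL_2(q)$, and the finite quotients of
compact open subgroups of $\PGL_2(\Q_p)$, which we call \textit{$p$-adic
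M\"obius groups}. Theorem~\ref{thm:cyclic} shows that there are essentially
no others:

\begin{quote}\itshape
If $A$ has derived length $d$, then $G$ has a soluble normal subgroup $N$,
of derived length bounded in terms of $d$ alone, such that $G/N$ is a
subdirect product of $p$-adic M\"obius groups and almost simple groups with
socle $\PSL_2(q)$ or $\PSL_3(3)$.
\end{quote}

There is no restriction on the primes involved, or on the class, exponent,
or number of generators of $A$. The simple factors are the easy part, and
are close to known results~\cite{Kaz,LP}. The substance of the theorem
concerns the soluble radical, and this part does not use the classification
of finite simple groups. We prove it more generally for a second factor of
rank $r$, in which case $\mathfrak{sl}_2$ is replaced by semisimple
$p$-adic Lie algebras of dimension at most $3r$
(Theorem~\ref{thm:main}). The results describe the groups and do not list
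individual skew-morphisms. Our proof gives no explicit bound for the
derived length of $N$.

The paper has five further sections. Section~2 presents the basic example
and bounds the Fitting height. In Section~3 we reduce the problem for
$p$-groups to groups of bounded rank. The model for this step is the
theorem of Khukhro and Makarenko~\cite{KM,KKMM}, which transfers a
multilinear law from a large normal subgroup to a large characteristic one.
Our subgroup $A$ is not normal and may have trivial core, so a different
argument is needed. In Section~4 we treat linear groups over $\Z/p^e$ by
passing to characteristic zero. Section~5 assembles the structure theorem
and derives a sharp bound for the derived length. Finally, Section~6
returns to a cyclic factor, with applications to regular dessins and to
varieties of groups.

\section{Factorised groups}
We write $\dl(G)$ for the derived length and $\Sol(G)$ for the largest
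soluble normal subgroup of $G$. The derived words are $\delta_0=x_1$ and
$\delta_{k+1}=[\delta_k,\delta_k]$, in disjoint sets of variables. A finite
group has \textit{rank} at most $r$ if each of its subgroups can be
generated by $r$ elements. The symbol $\Z_p$ denotes the $p$-adic integers.
In a general linear group over $\Z_p$ or $\Z/p^e$, we let $\Gamma(t)$ be
the group of matrices congruent to $1$ modulo $p^t$, so that
$[\Gamma(t),\Gamma(t)]\le\Gamma(2t)$.

If $G=A\langle c\rangle$ and $A\cap\langle c\rangle=1$, the rule
$cx=\varphi(x)c^{\pi(x)}$ defines a skew-morphism $\varphi$ of $A$. Its
skew product group is the quotient of $G$ by the core of
$\langle c\rangle$; see~\cite{CJT}. The following instance comes from the
familiar triangular factorisation of a congruence subgroup.

\begin{example}\label{ex:sl2}
Let $p$ be odd and $k\ge2$. Put $G_i=\mathrm{SL}_2(\Z/p^{k+1})\cap\Gamma(i)$
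and
\[
A=\left\{\begin{pmatrix}x&y\\0&x^{-1}\end{pmatrix}\in G_1\right\},
\qquad c=\begin{pmatrix}1&0\\p&1\end{pmatrix}.
\]
The group $A$ is metacyclic of order $p^{2k}$, and it meets the group
$\langle c\rangle$ of order $p^k$ trivially. Hence
$G_1=A\langle c\rangle$. Multiplying matrices we find
\[
\varphi(x,y)=\Big(\frac{x}{1+pxy},\,y\Big)
\quad\text{and}\quad \pi(x,y)=\frac{x^2}{1+pxy}.
\]
As $\varphi$ adds $py$ to $x^{-1}$, it has order $p^{k-1}$. Thus the core
of $\langle c\rangle$ has order $p$ and lies in $G_k$. Commutation induces
the Lie bracket on the factors
$G_i/G_{i+1}\cong\mathfrak{sl}_2(\mathbb F_p)$, and this Lie algebra is
perfect, so $[G_i,G_i]=G_{2i}$. The skew product group of $\varphi$
therefore has derived length at least $\log_2k$.
\end{example}

\begin{definition}
Let $d$ and $r$ be positive integers. A \textit{$(d,r)$-product} is a
finite group $G=AB$, where $A$ is a soluble subgroup with $\dl(A)\le d$ and
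$B$ is a subgroup of rank at most $r$.
\end{definition}

We do not require that $A\cap B=1$. Quotients of a $(d,r)$-product are
again $(d,r)$-products, and so is every subgroup $X$ containing $A$, because
$X=A(B\cap X)$. Unless stated otherwise, \textit{bounded} means bounded
above by a function of $d$ and $r$.

We shall use the following standard results.

\begin{lemma}\label{lem:known}\
\begin{itemize}
\item[\rm(i)] A soluble linear group of degree $n$ over any field has
derived length at most some number $z(n)$
{\rm(Zassenhaus; \cite[Chapter~3]{Weh})}.
\item[\rm(ii)] A finite $p$-group of rank at most $n$ and exponent dividing
$p^e$ has a normal subgroup of index at most $p^{n^2}$ which has order at
most $p^{ne}$ and class at most $e$
{\rm(Lubotzky and Mann; \cite[2.7, 2.8, 2.13]{DDMS})}.
\item[\rm(iii)] A $p$-group of automorphisms of a finite abelian $p$-group
of rank $n$ has rank bounded in terms of $n$ {\rm\cite[Lemma~5]{Ros}}.
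\item[\rm(iv)] A finite $p$-group $P$ has a characteristic subgroup $T$
such that $C_P(T)=Z(T)$ and $T/Z(T)$ is elementary abelian
{\rm(Thompson; \cite[5.3.11]{Gor})}.
\item[\rm(v)] A group of automorphisms acting trivially on the factors of
a series of normal subgroups of length $n+1$ is nilpotent of class at most
$n$ {\rm(Kaloujnine; \cite[III.2]{Hup})}.
\item[\rm(vi)] A finite group $AB$ has a Sylow $p$-subgroup $A_pB_p$, where
$A_p$ and $B_p$ are Sylow $p$-subgroups of $A$ and $B$
{\rm\cite[VI.4]{Hup}}.
\end{itemize}
\end{lemma}

The next lemma says that $A$ contains most of every abelian normal
$p$-subgroup.

\begin{lemma}\label{lem:corank}
Let $M$ be an abelian normal $p$-subgroup of a $(d,r)$-product $AB$. If
$V=M/(M\cap A)$ has rank at most $n$ and exponent dividing $p^s$, where
$s\ge1$, then
\[
\log_p|V|\le r\big(s+\log_2(n+1)+r\big).
\]
In particular, there is a positive integer $u=u(r)$ such that $\dim V\le u$
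whenever $M$ is elementary abelian.
\end{lemma}

\begin{proof}
The cosets of $A$ in $AM$ can be identified with the elements of $V$, and
$AM$ acts on them by affine transformations. The subgroup $B\cap AM$ is
transitive. Since $|V|$ is a power of $p$, a Sylow $p$-subgroup of
$B\cap AM$ is transitive too. Let $Q$ be the group which it induces on $V$.

An affine map $v\mapsto\alpha(v)+t$ corresponds to the automorphism
$(v,i)\mapsto(\alpha(v)+it,i)$ of $W=V\oplus\Z/p^s$, so we may assume that
$Q\le\Aut(W)$. Let $g\in Q$ and $a=\lceil\log_2(n+1)\rceil$. As $g$ is
unipotent on $W/pW$, we have $(g^{p^a}-1)W\le pW$. By the binomial theorem,
$(h-1)W\le p^jW$ with $j\ge1$ implies $(h^p-1)W\le p^{j+1}W$. Hence the
exponent of $Q$ divides $p^{a+s-1}$. The inequality now follows from
$|V|\le|Q|$ and Lemma~\ref{lem:known}(ii). For the last assertion take
$s=1$ and $n=\dim V$.
\end{proof}

\begin{lemma}\label{lem:degree}
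Let $L\le\GL(W)$ be a finite soluble irreducible group over an
algebraically closed field, generated by elements $x$ with
$\operatorname{rank}(x-1)\le u$. Then $\dim W\le4u$.
\end{lemma}

\begin{proof}
Suppose first that $L$ is imprimitive, and choose a decomposition
$W=W_1\oplus\dots\oplus W_k$ with $k\ge2$ whose summands are permuted
primitively. A soluble primitive permutation group is affine, so some
generator $x$ moves at least $k/2$ summands. Each cycle of length
$\ell\ge2$ contributes at least $(\ell-1)\dim W_1\ge(\ell/2)\dim W_1$ to
the rank of $x-1$. Thus $u\ge(\dim W)/4$.

Now let $L$ be primitive and $\dim W>1$. Every abelian normal subgroup then
lies in the group $Z=Z(L)$ of scalars in $L$. Let $E/Z$ be a minimal normal
subgroup of $L/Z$, so that $[E,E]\le Z=Z(E)$. Choose $e\in E\setminus Z$
and a generator $x$ with $y=[x,e]\ne1$. Then $y\in E$ and
$\operatorname{rank}(y-1)\le2u$. Either $y$ is scalar, or it is conjugate
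in $E$ to $\zeta y$ for a scalar $\zeta\ne1$. In both cases its fixed space
has dimension at most $(\dim W)/2$, and the result follows.
\end{proof}

\begin{proposition}\label{prop:fitting}
The soluble radical of a $(d,r)$-product has bounded Fitting height.
\end{proposition}

\begin{proof}
Replacing $G$ by $A\Sol(G)$, we may assume that $G$ is soluble. Suppose
that $A\ne1$, and let $A_0$ be the last nontrivial term of its derived
series. Let $A_q$ be the Sylow $q$-subgroup of $A_0$, let $L$ be the normal
closure of $A_q$ in $G$, and put $z=z(4u)$.

Consider a chief factor $V=X/Y$ of $G$ of characteristic $p\ne q$. The
images of $A_q$ and $A\cap X$ are normal subgroups of $AY/Y$ of coprime
orders, so they commute. By Lemma~\ref{lem:corank}, $L$ is therefore
generated by elements $x$ for which $x-1$ has rank at most $u$ on $V$. By
Clifford's theorem, $L$ acts completely reducibly on
$V\otimes\overline{\mathbb F}_p$. Lemmas~\ref{lem:degree}
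and~\ref{lem:known}(i) show that $L^{(z)}$ centralises $V$.

It follows that $L^{(z)}$ has a normal $p$-complement for every $p\ne q$,
and so is an extension of a $q$-group by a nilpotent group. Hence $L$ lies
in the term $F_{z+2}(G)$ of the Fitting series. As $q$ was arbitrary, so
does $A_0$. By induction, $A\le F_{d(z+2)}(G)$. The quotient by this
subgroup is an image of $B$, and so its chief factors have dimension at
most $r$. Its $z(r)$-th derived subgroup centralises all of them and is
therefore nilpotent.
\end{proof}

\section{Flexible sections}
The core of $A$ need not have a quotient of bounded rank. For instance, the
wreath product of cyclic groups of orders $p$ and $p^k$ has rank at least
$p^k$, and is the product of a core-free abelian subgroup and a cyclic
subgroup. In this section we construct a normal subgroup which need not lie
in $A$, but inherits its solubility.

Throughout the section $S=AB$ is a $(d,r)$-product of $p$-power order,
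$\mathcal A$ is the set of conjugates of $A$ in $S$, and $m=2^d$. By a
\textit{section} we mean an elementary abelian group $E=X/Y$ with $X$ and
$Y$ normal in $S$. For $H\in\mathcal A$ put $E(H)=(H\cap X)Y/Y$. By
Lemma~\ref{lem:corank} this subspace has codimension at most $u$ in $E$.

\begin{definition}
A tuple $(H_0,\dots,H_m)\in\mathcal A^{m+1}$ is \textit{independent on $E$}
if the natural map $E\to\bigoplus_iE/E(H_i)$ is surjective. The section $E$
is \textit{flexible} if the proportion of tuples which are not independent
on $E$ is less than $1/m$.
\end{definition}

We first show that flexible sections are plentiful. The idea of obtaining
an invariant object as the largest maximiser of a supermodular function is
familiar from the measuring argument of Chermak and Delgado~\cite{CD}.

\begin{lemma}\label{lem:exist}
Let $D=2u^2m^3+1$. Every section $E=X/Y$ of dimension $D$ contains a
nontrivial flexible section $E_0=X_0/Y$.
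\end{lemma}

\begin{proof}
Let $U_H\le E^*$ be the annihilator of $E(H)$, so that $\dim U_H\le u$. Put
$\eta=1/(2um^3)$, and for a subspace $W$ of $E^*$ define
\[
\Phi(W)=\frac1{|\mathcal A|}\sum_{H\in\mathcal A}\dim(W\cap U_H)
-\eta\dim W.
\]
Since $(W+W')\cap U_H$ contains $(W\cap U_H)+(W'\cap U_H)$, we have
\[
\Phi(W+W')+\Phi(W\cap W')\ge\Phi(W)+\Phi(W').
\]
Thus a sum of two subspaces maximising $\Phi$ also maximises $\Phi$, and
there is a unique largest maximiser $W_0$. It is $S$-invariant because
$\Phi$ is. From $\Phi(W_0)\ge\Phi(0)=0$ we get $\dim W_0\le u/\eta<D$.
Hence the annihilator of $W_0$ is a nontrivial section $E_0=X_0/Y$.

The dual of $E_0$ is $E^*/W_0$, and the annihilator of
$E_0(H)=E_0\cap E(H)$ in it is $U'_H=(U_H+W_0)/W_0$. For $W\ge W_0$ we have
\[
\dim\big((W/W_0)\cap U'_H\big)=\dim(W\cap U_H)-\dim(W_0\cap U_H).
\]
As $\Phi(W)\le\Phi(W_0)$, the mean of this number over $H$ is at most
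$\eta\dim(W/W_0)$. So a fixed subspace of $E_0^*$ of dimension $j$ meets
$U'_H$ nontrivially with probability at most $\eta j$.

Now choose $H_0,\dots,H_m$ uniformly and independently. The tuple is
independent on $E_0$ exactly when the sum of the spaces $U'_{H_i}$ is
direct. The probability that $U'_{H_i}$ meets the sum of its predecessors
nontrivially is at most $\eta iu$. The probability of failure is therefore
at most $\eta um^2=1/(2m)$.
\end{proof}

\begin{lemma}\label{lem:law}
Let $1=N_0\le N_1\le\dots\le N_t=N$ be normal subgroups of $S$ such that
every $E_j=N_j/N_{j-1}$ is a flexible section centralised by $N$. Then
$\dl(N)\le d$.
\end{lemma}

\begin{proof}
For a sequence $J=(j_1,\dots,j_{2^k})$ with entries in $\{0,\dots,t\}$, let
$W(J)$ be the iterated commutator subgroup
$\delta_k(N_{j_1},\dots,N_{j_{2^k}})$. If all entries are positive, let
$W^-(J)$ be the product of the subgroups $W(J')$, where $J'$ arises from
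$J$ by decreasing one entry by $1$. We claim that $[W(J),N]\le W^-(J)$, and
that $\delta_k$ induces a multilinear map
\begin{equation}\label{eq:multi}
E_{j_1}\times\dots\times E_{j_{2^k}}\longrightarrow W(J)/W^-(J)
\end{equation}
whose image generates the target.

For $k=0$ this is our assumption. For $k>0$ split $J$ into halves $J_1$ and
$J_2$. Then $W(J)=[W(J_1),W(J_2)]$ and
\[
W^-(J)=[W^-(J_1),W(J_2)]\,[W(J_1),W^-(J_2)].
\]
Induction and the three subgroups lemma give $[W(J),N]\le W^-(J)$.
Consequently, commutation induces a bilinear map from
$W(J_1)/W^-(J_1)\times W(J_2)/W^-(J_2)$ to $W(J)/W^-(J)$ whose image
generates. This proves the claim.

Next we show that \eqref{eq:multi} is trivial when $k=d$. It involves $m$
flexible sections, so some tuple $(H_0,\dots,H_m)$ is independent on all of
them. Each of these sections $E$ is then the sum of the subspaces
\[
E^{[l]}=\bigcap_{i\ne l}E(H_i),\qquad 0\le l\le m.
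\]
Indeed, given $v\in E$ we can choose $v_l\in E^{[l]}$ congruent to $v$
modulo $E(H_l)$, and then $v-\sum_lv_l$ lies in every $E(H_i)$. By
multilinearity we may therefore assume that the $s$-th argument of
\eqref{eq:multi} lies in $E_{j_s}^{[l_s]}$ for some $l_s$. One of the $m+1$
indices $i$ differs from all of $l_1,\dots,l_m$. Every argument then has a
representative in $H_i$, and $\delta_d$ vanishes on $H_i$.

Thus $W(J)=W^-(J)$ for every $J$ of length $m$ with positive entries. Since
$W(J)=1$ if some entry is zero, induction on the sum of the entries gives
$N^{(d)}=W(t,\dots,t)=1$.
\end{proof}

\begin{proposition}\label{prop:rank}
The group $S$ has a normal subgroup $S_0$ of bounded derived length such
that $S/S_0$ has bounded rank.
\end{proposition}

\begin{proof}
Let $K=\gamma_D(S)$ be the $D$-th term of the lower central series. Since
$S$ acts unitriangularly on each section, $K$ centralises all sections of
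dimension at most $D$. Choose $N\le K$ maximal subject to having a series
of normal subgroups of $S$ whose factors are flexible sections of dimension
at most $D$. By Lemma~\ref{lem:law}, $\dl(N)\le d$.

Let $M/N$ be maximal among the abelian normal subgroups of $S/N$ contained
in $K/N$. Its rank is less than $D$. Otherwise it would contain a section
$X/N$ of dimension $D$, and Lemma~\ref{lem:exist} would allow us to enlarge
$N$. Put $S_0=C_S(M/N)$. By Lemma~\ref{lem:known}(iii), $S/S_0$ has bounded
rank. If $(S_0\cap K)/M$ were nontrivial, it would contain a nontrivial
central element of $S/M$, contrary to the maximality of $M$. Hence $S_0/M$
embeds in $S/K$, and $\dl(S_0)\le d+1+D$.
\end{proof}

\section{Linear groups}
We now identify the groups responsible for large derived length.

\begin{definition}
A finite group is \textit{$r$-admissible} if it is the quotient of a
compact open subgroup of $\Aut(\fs)$ by an open normal subgroup, where
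$\fs$ is a semisimple Lie algebra over some field $\Q_p$ having a soluble
subalgebra of codimension at most $r$. We allow $\fs=0$.
\end{definition}

Such an algebra has dimension at most $3r$, and the same is true over any
field of characteristic zero. Indeed, over the algebraic closure the
soluble subalgebra lies in a Borel subalgebra, so there are at most $r$
positive roots.

The proof below uses the device, familiar from the Ax--Kochen theorem, of
coarsening the valuation on an ultraproduct of $p$-adic fields.

\begin{proposition}\label{prop:linear}
Let $G=AB\le\GL_n(\Z/p^e)$ be a $(d,r)$-product.
\begin{itemize}
\item[\rm(i)] There is a homomorphism $\psi$ of $G$ onto an $r$-admissible
group such that the derived length of $\ker\psi\cap\Gamma(1)$ is bounded in
terms of $n$, $d$, and $r$.
\item[\rm(ii)] If $r=1$ and $A$ satisfies a law $w$ which fails in some
metabelian group, then the derived length of $G\cap\Gamma(1)$ is bounded in
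terms of $n$, $d$, and $w$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that (i) is false for some $n$, $d$, and $r$. For each positive
integer $\nu$ choose $G_\nu=A_\nu B_\nu\le\GL_n(\Z/p_\nu^{e_\nu})$ for
which no $\psi$ achieves the bound $\nu$. Taking $\psi$ trivial shows that
$e_\nu\to\infty$.

Fix a nonprincipal ultrafilter. Let $O\subset F$ be the ultraproducts of
the rings $\Z_{p_\nu}\subset\Q_{p_\nu}$, with valuation $v$ taking values
in the ultrapower ${}^*\Z$, and put $p=(p_\nu)$ and $e=(e_\nu)$. Let $G$
and $A$ now denote the ultraproducts of the full preimages of $G_\nu$ and
$A_\nu$ in $\GL_n(\Z_{p_\nu})$. Put $P=G\cap\Gamma(2)$. As usual,
\textit{internal} sets and maps are those defined coordinatewise.

Call $s\in{}^*\Z$ \textit{small} if $j|s|<e$ for every positive integer
$j$, and \textit{large} if it is positive and not small. The small elements
form a convex subgroup containing $\Z$. Every nonempty internal set of
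positive elements has a least member, and therefore:
\begin{itemize}
\item[$(*)$] an internal subset of ${}^*\Z$ which contains all small
positive elements also contains a large element.
\end{itemize}
Let $R$ be the union and $\fm$ the intersection of the sets $p^sO$ with $s$
small. Then $R$ is a valuation ring with maximal ideal $\fm$, and
$p^e\in\fm$. The prime $p$ and all nonzero integers are units of $R$, so
the field $K=R/\fm$ has characteristic zero. We denote reduction modulo
$\fm$ by a bar. The group $\bar A\le\GL_n(K)$ is soluble.

Let $H$ be the Zariski closure of $\bar P$, let $\fh\le M_n(K)$ be its Lie
algebra, and let $\fr$ be the soluble radical of $\fh$. Conjugation gives a
homomorphism $\alpha\colon G\to\Aut(\fs_K)$, where $\fs_K=\fh/\fr$. Let
$\fa$ be the Lie algebra of the Zariski closure of $\bar A$, which is
soluble. We proceed in four steps.

\medskip\noindent
\textbf{Step~1.} \textit{The reduction of $P\cap\ker\alpha$ is soluble.}
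The kernel of the identity component $H^\circ$ on $\fs_K$ is soluble, being
central modulo the radical of $H^\circ$. The finite group $H/H^\circ$ is a
quotient of $P$. For each ordinary prime $\ell\ne p$, every element of $P$
is an $\ell$-th power, and so $\ell$ does not divide $|H/H^\circ|$. Thus
$H/H^\circ$ is trivial or has prime power order, and the assertion follows.

\medskip\noindent
\textbf{Step~2.} \textit{The reductions of the matrices $\log g$, for
$g\in P$, span an ideal $\fl$ of $\fh$ with $\fl+\fr=\fh$.}
The logarithm is taken coordinatewise. It lies in $p^2M_n(O)$, and
\begin{equation}\label{eq:log}
g^{p^s}\equiv1+p^s\log g\pmod{p^{2s}}
\end{equation}
for all positive $s\in{}^*\Z$. If $f$ is a polynomial over $O$ in the
matrix entries, with differential $df$ at the identity, then for
$X\in M_n(O)$ we have
\begin{equation}\label{eq:taylor}
f(1+p^sX)\equiv f(1)+p^s\,df(X)\pmod{p^{2s}}.
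\end{equation}
Every polynomial over $K$ is a nonzero multiple of some $\bar f$. If
$\bar f$ vanishes on $\bar P$, then \eqref{eq:log} and \eqref{eq:taylor}
give $df(\log g)\in p^sO$ for all small positive $s$. Hence
$df(\log g)\in\fm$, which proves that $\fl\le\fh$. As $\fl$ is invariant
under $\bar P$, it is invariant under $H$, and so it is an ideal.

For $g\in P$ and $X=\log g$ we have
\[
\Ad g-1=(\ad X)\,T,\qquad\text{where}\quad
T=\sum_{i\ge0}\frac{(\ad X)^i}{(i+1)!}.
\]
By the Cayley--Hamilton theorem, applied in each coordinate, $T$ is a
polynomial over $O$ of degree less than $n^2$ in $p^{-2}\ad X$. So $\bar T$
is a polynomial in $\ad\bar X$ and preserves $\fh$. It follows that
$(\Ad\bar g-1)\fh\le[\bar X,\fh]\le\fl$. Thus $H$ acts trivially on
$\fh/\fl$, and this algebra is abelian. Since $\fs_K$ is perfect,
$\fl+\fr=\fh$.

\medskip\noindent
\textbf{Step~3.} \textit{The image of $\fl\cap\fa$ has codimension at most
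$r$ in $\fs_K$.}
By Step~2 it suffices to prove that $\dim\fl/(\fl\cap\fa)\le r$. If not,
there are $g_0,\dots,g_r\in P$ whose reduced logarithms are linearly
independent modulo $\fa$. By the definition of $\fa$, we can then find
polynomials $f_0,\dots,f_r$ over $O$ whose reductions vanish on $\bar A$
and for which $\Delta=\det(df_i(\log g_j))$ is not in $\fm$. Thus
$v(\Delta)$ is small.

Let $s$ be small and positive, and let $M$ be the image of $G\cap\Gamma(s)$
in $\GL_n(O/p^{2s})$. Consider the homomorphism
\[
M\longrightarrow(O/p^s)^{r+1},\qquad
1+p^sX\longmapsto(df_0(X),\dots,df_r(X)).
\]
By \eqref{eq:taylor} it kills the intersection of $M$ with the image of
$A$. By \eqref{eq:log} its image contains the columns of the matrix
$(df_i(\log g_j))$, and so has index at most $p^{v(\Delta)}$. In almost
every coordinate, the image of $G$ modulo $p^{2s}$ is a quotient of
$G_\nu$, and $M$ is an abelian normal subgroup of it, of rank at most $n^2$
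and exponent dividing $p^s$. Lemma~\ref{lem:corank} now yields
\[
(r+1)s-v(\Delta)\le r\big(s+\log_2(n^2+1)+r\big).
\]
This is false when $s$ exceeds $v(\Delta)$ by a sufficiently big ordinary
integer.

\medskip\noindent
\textbf{Step~4.} \textit{There is an internal homomorphism $\psi$ on $G$,
with $\ker\psi\le\ker\alpha$, which for almost all $\nu$ induces a map of
$G_\nu$ onto an $r$-admissible group.}
Let $k=\dim\fs_K$. If $k=0$, take $\psi$ trivial. The ring $R$ is henselian,
being a coarsening of the henselian valuation ring $O$, and it has residue
characteristic zero. It therefore contains a subfield mapping
isomorphically onto $K$ (see \cite[Section~4.1]{EP} and
\cite[Section~2]{vdD}). We identify this subfield with $K$ and put
$\fs=\fs_K\otimes_KF$. Representing the structure constants by sequences,
we obtain Lie algebras $\fs_\nu$ over $\Q_{p_\nu}$. By Step~3 and \L o\'s's
theorem, almost all of them are semisimple and have a soluble subalgebra of
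codimension at most $r$.

Choose a basis of $M_n(K)$ adapted to the subspaces $\fr\le\fh$. It is also
an $R$-basis of $M_n(R)$. For $g\in G$ let $\rho(g)\in M_k(R)$ be the
diagonal block of $\Ad g$ corresponding to $\fs_K$. The map $\rho$ is
internal, $\rho(1)=1$, and $\rho(g)\equiv\alpha(g)\pmod\fm$. Here
$\alpha(g)\in\GL_k(K)$ is regarded as an automorphism of $\fs$. There is a
small $c\ge0$, depending only on the chosen basis, such that all entries of
all $\rho(g)$ lie in $p^{-c}O$.

Let $\Lambda$ be the coordinatewise span of the sets $\rho(g)O^k$. Then
$O^k\le\Lambda\le p^{-c}O^k$. Each $\rho(g)$ maps $\Lambda$ into itself,
since $\rho(g)\rho(h)-\rho(gh)$ has entries in $\fm\subset O$. Pass to an
$O$-basis of $\Lambda$. The change of basis lies in $\GL_k(R)$, so it
preserves congruences modulo $\fm$, and now $\rho(g)\in M_k(O)$. For every
small positive $t$ the following hold:
\begin{itemize}
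\item[\rm(a)] modulo $p^t$, the map $\rho$ is a homomorphism which is
trivial on $\Gamma(e)$;
\item[\rm(b)] each $\rho(g)$ is congruent modulo $p^t$ to an automorphism
of $\fs$.
\end{itemize}
By $(*)$ they hold for some large $t$. Let $\psi$ be $\rho$ modulo $p^t$
for this $t$. By (a), the automorphisms in (b) lie in
$U=\Aut(\fs)\cap\GL_k(O)$, so $\psi$ maps $G/\Gamma(e)$ into
$U/(U\cap\Gamma(t))$. In almost every coordinate, the preimage in $U$ of
the image of $\psi$ is a compact open subgroup of $\Aut(\fs_\nu)$. Finally,
$\ker\psi\le\ker\alpha$ because $p^t\in\fm$. This completes Step~4.

\medskip
Put $Q=P\cap\ker\psi$. By Step~1 the group $\bar Q$ is soluble, say of
derived length $a$. All values of $\delta_a$ on the internal group $Q$ lie
in $\Gamma(t)$ for every small positive $t$, and so by $(*)$ for some large
$t$. We have $2^bt\ge e$ for some ordinary integer $b$, whence
$Q^{(a+b)}\le\Gamma(e)$. Since $\Gamma(1)/\Gamma(2)$ is abelian, almost all
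$G_\nu$ satisfy (i) with the bound $a+b+1$. This contradiction proves (i).

For (ii) we apply the same construction to a sequence of counterexamples
to (ii). It is enough to show that $\fs_K=0$, for then $\psi$ is trivial
and the preceding paragraph gives a contradiction. Suppose that
$\fs_K\ne0$. By Step~3 it has dimension $3$, so its automorphism group
becomes $\PGL_2$ over an algebraic closure. Let $L$ be the Zariski closure
of $\bar A$. Its image in $\PGL_2$ is soluble, and has dimension at least
$2$ by Step~3. So the image is a Borel subgroup, that is, the affine group
of the line.

The law $w$ holds in $\bar A$, and hence in $L$ over every extension field.
It therefore holds in the group generated by $x\mapsto x+1$ and
$x\mapsto\tau x$ with $\tau$ transcendental. This group is $\Z\wr\Z$, which
generates the variety of all metabelian groups \cite[Chapter~2]{Neu}. We
have reached a contradiction with the choice of $w$.
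\end{proof}

\section{The structure theorem}
Combining Propositions~\ref{prop:fitting}, \ref{prop:rank},
and~\ref{prop:linear} we arrive at the main result.

\begin{theorem}\label{thm:main}
There is a function $f(d,r)$ with the following property. Let $G=AB$ be a
finite group, where $A$ is soluble of derived length at most $d$ and $B$
has rank at most $r$. Then $G$ has a soluble normal subgroup $N$ with
$\dl(N)\le f(d,r)$ such that $G/N$ is a subdirect product of $G/\Sol(G)$
and $r$-admissible groups.
\end{theorem}

\begin{proof}
Let $N(G)$ be the intersection of $\Sol(G)$ with the kernels of all
homomorphisms of $G$ onto $r$-admissible groups. We have to bound
$\dl(N(G))$. Every epimorphism $G\to G_1$ maps $N(G)$ into $N(G_1)$, and
$N(G)$ has bounded Fitting height by Proposition~\ref{prop:fitting}.
Passing to the quotients by the terms of the Fitting series of $N(G)$, we
see that it suffices to bound $\dl(P)$ for every normal $p$-subgroup $P$ of
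$G$ contained in $N(G)$.

By Lemma~\ref{lem:known}(vi), $P$ lies in a $p$-subgroup which is a
$(d,r)$-product. Proposition~\ref{prop:rank} therefore gives a normal
subgroup $P_1$ of $P$ of bounded derived length such that the rank $n$ of
$P/P_1$ is bounded. Let $P_2\le P$ be the normal closure of $P_1$ in $G$.
By Burnside's basis theorem, $P_2/P_1$ is generated by the images of at
most $n$ conjugates of $P_1$. These conjugates are normal in $P$, so
$\dl(P_2)\le(n+1)\dl(P_1)$. After factoring out $P_2$ we may assume that
$P$ has rank at most $n$.

Take $T\le P$ as in Lemma~\ref{lem:known}(iv). If
$p^{a_1}<\dots<p^{a_j}$ are the distinct orders of the cyclic direct
factors of $Z(T)$, then the subgroups
\[
T\ge Z(T)\ge Z(T)^{p^{a_1}}\ge\dots\ge Z(T)^{p^{a_j}}=1
\]
are normal in $G$. This series has at most $n+1$ factors, each of the form
$(\Z/p^e)^k$ with $k\le n$. Let $\theta\colon G\to\GL_k(\Z/p^e)$ be the
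action on one of them. Since $\theta(P)\le N(\theta(G))$,
Proposition~\ref{prop:linear}(i) bounds the derived length of
$\theta(P)\cap\Gamma(1)$. The image of $\theta(P)$ modulo $p$ is
unitriangular, so $\dl(\theta(P))$ is bounded as well.

Hence, for some bounded $i$, the group $P^{(i)}$ centralises every factor
of the series. By Lemma~\ref{lem:known}(v) it is nilpotent of class at most
$n$ modulo the abelian group $C_P(T)$. Thus $\dl(P)\le i+n+1$, as required.
\end{proof}

\begin{corollary}\label{cor:length}
Let $G=AB$ be a $(d,r)$-product, and suppose that for every prime $p$ the
Sylow $p$-subgroups of $B$ have exponent dividing $p^k$. Then
\[
\dl(\Sol(G))\le\log_2(k+1)+g(d,r),
\]
where $g$ depends only on $d$ and $r$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $G$ is $r$-admissible. A
compact $p$-adic linear group preserves a lattice, so $G$ is a quotient of
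a subgroup $U$ of some $\GL_n(\Z/p^e)$ with $n\le3r$. Let $Q$ be the image
of $U\cap\Gamma(1)$. Every soluble section of a finite group is an image of
a soluble subgroup, so Lemma~\ref{lem:known}(i) bounds $\dl(\Sol(G)/Q)$. By
Lemma~\ref{lem:known}(iii), the $p$-group $Q$ has bounded rank.

The orbits of $Q$ on the cosets of $A$ have length $|AQ:A|$. This is a
power of $p$ dividing $|B|$, and so is at most $p^{r(k+r)}$ by
Lemma~\ref{lem:known}(ii). The kernel of the action lies in $A$, and the
induced group has exponent at most $p^{r(k+r)}$. By
Lemma~\ref{lem:known}(ii) again, the induced group has a normal subgroup of
class at most $r(k+r)$ whose quotient has bounded derived length. Since
$r(k+r)\le r^2(k+1)$, this normal subgroup has derived length at most
$1+\log_2(r^2(k+1))$.
\end{proof}

Example~\ref{ex:sl2} shows that the bound is best possible up to the
additive constant, already for skew product groups of metacyclic groups.

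\section{The cyclic case}
Now let $r=1$. A nonzero semisimple Lie algebra over $\Q_p$ with a soluble
subalgebra of codimension one has dimension three. It contains a Borel
subalgebra, and is therefore $\mathfrak{sl}_2(\Q_p)$. Its automorphism
group is $\PGL_2(\Q_p)$, so the $1$-admissible groups are precisely the
$p$-adic M\"obius groups.

It remains to determine $G/\Sol(G)$. We use the following consequence of
the classification of finite simple groups \cite[Theorem~3]{Jones}. A
primitive group $Y$ of degree $n$ with a regular cyclic subgroup is
contained in $\AGL_1(n)$ with $n$ prime, or is alternating or symmetric, or
satisfies $\PGL_k(q)\le Y\le\mathrm{P\Gamma L}_k(q)$ and acts on points or
hyperplanes, or is $\PSL_2(11)$, $M_{11}$, or $M_{23}$ with $n=11$, $11$,
or $23$. If $Y$ is insoluble and its point stabilisers are soluble,
inspection of this list shows that its socle is $\PSL_2(q)$ or $\PSL_3(3)$.
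Here we use $A_5\cong\PSL_2(4)$ and $\PSL_3(2)\cong\PSL_2(7)$.

\begin{lemma}\label{lem:simple}
Let $G=AC$ be finite, with $A$ soluble and $C$ cyclic. Then every
non-abelian minimal normal subgroup $M$ of $G$ is isomorphic to $\PSL_2(q)$
or $\PSL_3(3)$.
\end{lemma}

\begin{proof}
Write $M=T_1\times\dots\times T_k$ with each $T_i$ simple. Let $M_0$ be the
product of the factors in one $A$-orbit, and let $Y$ be the group induced
on $M_0$ by $AM_0=A(C\cap AM_0)$. The image of $M_0$ is the unique minimal
normal subgroup of $Y$. Hence $Y$ acts faithfully on the cosets of the
soluble image of $A$, and all its nontrivial normal subgroups are
transitive. The image of $C\cap AM_0$ is a regular cyclic subgroup. It
would act unfaithfully on any nontrivial block system, giving an
intransitive nontrivial normal subgroup. So $Y$ is primitive
(compare~\cite{LP}), and $M_0$ is one of the stated simple groups.

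Thus $A$ normalises each $T_i$, and $C$ permutes these factors
transitively. Put $C_i=C\cap AT_i$. We have seen that $C_i$ acts
nontrivially on $T_i$. Suppose that $k\ge2$, and take $M_0=T_1$ above. The
image of $C_2\le AT_2$ in $\Aut(T_1)$ lies in the image of $A$, so it fixes
a point. It also commutes with the transitive image of $C_1$, and is
therefore trivial. Hence $C_2$ centralises $T_1$. Conjugating by $C$, we
find that $C_2$ centralises $T_2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cyclic}
Let $G=AC$ be a finite group, where $C$ is cyclic and $A$ is soluble of
derived length at most $d$. Then $G$ has a soluble normal subgroup $N$ with
$\dl(N)\le f(d,1)$ such that $G/N$ is a subdirect product of groups of the
following two types:
\begin{itemize}
\item[\rm(i)] $p$-adic M\"obius groups, for various primes $p$;
\item[\rm(ii)] almost simple groups with socle $\PSL_2(q)$ or $\PSL_3(3)$.
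\end{itemize}
In particular, this holds for the skew product group of every skew-morphism
of~$A$.
\end{theorem}

\begin{proof}
The minimal normal subgroups of $G/\Sol(G)$ are non-abelian, and their
product has trivial centraliser. So $G/\Sol(G)$ is a subdirect product of
the groups which it induces on them. These are of type (ii) by
Lemma~\ref{lem:simple}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
None of the listed families can be omitted. Type (i) is forced by the
$p$-groups of Example~\ref{ex:sl2}. The group $\PGL_2(q)$ is the product of
the metabelian group $\AGL_1(q)$ and a Singer subgroup of order $q+1$.
Similarly, $\PSL_3(3)$ is the product of the soluble group $\AGL_2(3)$ and
a Singer subgroup of order~$13$.
\end{example}

The \textit{join} of finitely many regular dessins is their smallest common
regular covering. Expressing the automorphism group as a subdirect product
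amounts to expressing the dessin as a join, so Theorem~\ref{thm:cyclic} has
the following translation.

\begin{corollary}
Suppose that a regular dessin has a soluble group of automorphisms of
derived length at most $d$ which is transitive on the black vertices. Then
it is a regular, possibly branched, covering of a join of regular dessins
whose automorphism groups are of type {\rm(i)} or {\rm(ii)}, and the
covering group is soluble of derived length at most $f(d,1)$.
\end{corollary}

Placing a white vertex on each edge, we can apply this to every regular
Cayley map of a soluble group. Our last result decides for which soluble
varieties an analogue of It\^o's theorem holds for skew product groups.

\begin{theorem}\label{thm:variety}
For a variety $\mathcal V$ of soluble groups the following conditions are
equivalent:
\begin{itemize}
\item[\rm(i)] Some metabelian group does not belong to $\mathcal V$.
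\item[\rm(ii)] There is a common bound for $\dl(\Sol(G))$ over all finite
groups $G=AC$ with $A\in\mathcal V$ and $C$ cyclic.
\item[\rm(iii)] There is a common bound for the derived lengths of the
soluble skew product groups of the finite groups in $\mathcal V$.
\end{itemize}
\end{theorem}

\begin{proof}
The free group of countable rank in $\mathcal V$ is soluble, so all groups
in $\mathcal V$ have derived length at most some $d$. If (i) holds, they
also satisfy a law $w$ which fails in some metabelian group. Repeat the
proof of Theorem~\ref{thm:main} with $\Sol(G)$ in place of $N(G)$, using
part (ii) of Proposition~\ref{prop:linear} in place of part (i). This
bounds $\dl(\Sol(G))$ in terms of $d$ and $w$, and proves (ii). Clearly
(ii) implies (iii), and (iii) implies (i) by Example~\ref{ex:sl2}.
\end{proof}

Two questions remain open. The first arises because of the ultraproduct in
Section~4, and the second because Lemma~\ref{lem:law} depends on the
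multilinearity of $\delta_d$.

\begin{problem}
Find an explicit function $f(d,1)$ in Theorem~\ref{thm:cyclic}. Can it be
linear in $d$?
\end{problem}

\begin{problem}
Describe the skew product groups of the finite groups satisfying an
arbitrary fixed nontrivial law.
\end{problem}

\end{document}
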